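\documentclass[oneside,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\hc}{\mathcal H}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{No graph is a higher sphere in discrete homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The discrete homotopy and homology groups of a graph $G$ are those of a space $NG$, its cubical nerve. We show first that if a finite-dimensional complex is a homotopy retract of $NG$, then its higher homotopy groups are rational vector spaces. Thus no graph has the homotopy type of a sphere of dimension at least 2, or of any other noncontractible simply connected finite complex. We show second that if $A_1(G)$ is trivial, then for each prime $p$ the reduced mod $p$ discrete homology of $G$ is either zero or nonzero in infinitely many degrees. In particular, each of Lutz's discrete spheres $G_n$ with $n\geq2$ has nonzero homology in infinitely many degrees.
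\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Discrete homotopy theory \cite{bklw} assigns to a connected graph $G$ a sequence of groups $A_n(G)$, built from maps of grids into $G$. It has a companion homology theory $\hc_n(G)$, built from maps of cubes \cite{bcw}. Confirming a conjecture from \cite{bbll}, Carranza and Kapulkin \cite{ck} showed that both are the classical invariants of a single space $NG$, the \emph{nerve} of $G$. Even for a finite graph, the nerve usually has cells in every dimension. This paper asks when it can be replaced by a finite-dimensional complex.

The two theorems of Lutz \cite{lutz} bear on this question. The first says that $A_n(G)$ is trivial for $n\geq 2$ if $G$ has no 3- or 4-cycles, so that $NG$ is equivalent to a 1-complex. Liu and Yamagata \cite{ly} extended this to the 1-skeleta of certain nonpositively curved cube complexes. In all of these examples the nerve is aspherical. The second theorem concerns the iterated suspensions
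\begin{equation}
G_{n+1}=S_{n+3}G_n,
\label{eq:gn}
\end{equation}
where $G_1$ is a finite connected graph with a cycle but no 3- or 4-cycles. It says that $A_n(G_n)$ surjects onto the nontrivial group $\hc_n(G_n)$. When $G_1$ is a pentagon, Lutz proposed $G_n$ as the discrete counterpart of the sphere $S^n$.

Much later work supports this picture. The discrete Hurewicz theorem holds \cite{ck}. Graphs realize every homotopy $n$-type \cite{ckn} and every Eilenberg--MacLane space \cite{wille}, and directed graphs realize every homotopy type \cite{eixyz}. On the other hand, Ivanov and Xu \cite{ix} recently proved that $S^2\vee S^2$ is not a homotopy retract of the nerve of any graph. Their obstruction consists of long iterated Whitehead products, which vanish in a single sphere.

Our first theorem rules out spheres, together with all other noncontractible simply connected finite complexes.

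\begin{thm}
Let $X$ be a connected finite-dimensional CW complex. If $X$ is a homotopy retract of $NG$ for some graph $G$, then $\pi_n(X)$ is a rational vector space for every $n\geq 2$.
\label{thm:main1}
\end{thm}

One cannot replace ``a rational vector space'' by ``trivial'', since $K(\Q,3)$ has a 4-dimensional model and is a nerve by \cite{wille}. Under mild hypotheses, however, we get a converse to the vanishing theorems of \cite{lutz,ly}.

\begin{cor}
Let $X$ be a connected finite-dimensional CW complex. Suppose that $\dim X\leq 2$, or that $\pi_n(X)$ is finitely generated for all $n\geq2$. Then $X$ is homotopy equivalent to the nerve of a graph if and only if $X$ is aspherical. In particular, no nerve is equivalent to $S^n$ with $n\geq 2$, or to any other noncontractible simply connected finite complex.
\label{cor:main1}
\end{cor}

Our second theorem strengthens the nonvanishing in \cite{lutz} from one degree to infinitely many, and from the graphs $G_n$ to all simply connected graphs.

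\begin{thm}
Let $G$ be a connected graph with $A_1(G)$ trivial, and let $p$ be a prime. If $\hc_n(G;\F_p)\neq0$ for one $n\geq1$, then $\hc_n(G;\F_p)\neq 0$ for infinitely many $n$.\label{thm:main2}
\end{thm}

\begin{cor}
Let $G$ be a finite connected graph.
\begin{enumerate}
\item[(i)] If $A_1(G)$ is trivial and some $A_n(G)$ is not, then $\hc_j(G)\neq0$ for infinitely many $j$. This applies to each graph $G_n$ of \eqref{eq:gn} with $n\geq2$.
\item[(ii)] If the reduced homology of $G$ is nonzero and lies in finitely many degrees, then for every $t\geq3$ there is an $n\geq1$ with $\hc_{n+1}(S_tG)\not\cong\hc_n(G)$.
\end{enumerate}
\label{cor:main2}
\end{cor}

Part (ii) shows that the suspension conjecture of \cite{ekk}, disproved in \cite{ix} for a theta graph, fails already for the pentagon. Both theorems follow from a statement about periodic families. Given a map $v:\Sigma^qV\to V$, write $v^t:\Sigma^{tq}V\to V$ for its $t$th iterate.

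\begin{thm}
Let $G$ be a graph, let $p$ be a prime, and let $X$ be a connected CW complex such that $\Map_*(B\Z/p,X)$ is weakly contractible. Let $V$ be a finite pointed complex whose reduced integral homology is a finite $p$-group, and let $q\geq1$. For any pointed maps
\[v:\Sigma^qV\to V,\qquad \beta:V\to NG,\qquad r:NG\to X,\]
the composite $r\beta v^t$ is nullhomotopic for all large $t$.
\label{thm:periodic}
\end{thm}

The proof compares the orbit space and the Borel construction of an action of $\Gamma=(\Z/p)^h$. Maps into $X$ cannot tell them apart. For maps into a nerve, the Borel construction admits extra homotopies, parametrized by contractible graphs on which $\Gamma$ acts without fixed points. We use the characters of $\Gamma$ to build such a homotopy with steps exponentially small in $h$. The Kahn--Priddy theorem then shows that the map we have contracted carries the periodic family.

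Two ingredients are adapted from \cite{ix}: a parity rule for rounding points of the plane, and the idea of combining many copies of a space in pairs by means of a periodic map. Other debts are noted where they occur.

Section \ref{sec:basic} collects definitions and known results. Section \ref{sec:round} gives a criterion for maps from a Borel construction to a nerve to be homotopic. Section \ref{sec:split} constructs maps to spheres that preserve periodic families. We prove Theorem \ref{thm:periodic} in Section \ref{sec:null} and the remaining results in Section \ref{sec:main}. Section \ref{sec:final} lists some open questions.

\section{Basic definitions}
\label{sec:basic}

\subsection{Graphs and their nerves}

Graphs are simple and undirected, and may be infinite. For vertices $u$ and $u'$, the notation $u\sim u'$ means that they are adjacent or equal. A \emph{graph map} is a function on vertices that preserves $\sim$. We denote by $I_k$ the path on $\{0,\ldots,k\}$, by $\bx$ the Cartesian product, and by $\boxtimes$ the strong product, in which $\sim$ is checked coordinatewise. The \emph{suspension} $S_tG$ is $G\bx I_t$ with each of its two ends collapsed to a vertex.

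A graph $G$ is \emph{contractible} if some graph map $G\bx I_k\to G$ is the identity at one end and constant at the other. Finite Cartesian and strong products of contractible graphs are contractible. So is a complete bipartite graph with nonempty sides: in one step, send each side to a chosen vertex of the other side, and then collapse the remaining edge.

Let $N_kG$ be the cubical set whose $n$-cubes are the graph maps $I_k^{\bx n}\to G$. There are natural inclusions $N_kG\subseteq N_{k+1}G$. Let $N_\infty G$ be their union, and let $NG$ be its geometric realization, based at a vertex of $G$.

\begin{thm}[\cite{ck}]
The cubical set $N_\infty G$ is a Kan complex, weakly equivalent to $N_1G$. There are natural isomorphisms $A_n(G)\cong\pi_n(NG)$ and $\hc_n(G)\cong H_n(NG;\Z)$.
\label{thm:ck}
\end{thm}

Accordingly $\hc_n(G;\F_p)\cong H_n(NG;\F_p)$. A contractible graph has trivial discrete homotopy groups \cite[Section 2]{lutz}, so its nerve is contractible.

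A \emph{lattice complex} is a finite union $P$ of closed cubes of the unit cubulation of some $\R^m$. Every finite CW complex is homotopy equivalent to one. Let $P_k$ be the 1-skeleton of the subdivision of $P$ into cubes of side $1/k$. For $U\subseteq P$, let $P_k(U)$ be the union over $u\in U$ of the grids $e_k$, where $e$ is the smallest closed cube of $P$ containing $u$. The next lemma is essentially \cite[Proposition 1.2 and Claim 2.6]{ix}.

\begin{lemma}
Let $P$ be a lattice complex.
\begin{enumerate}
\item[(i)] Suppose that $f:P\to NG$ sends a nonempty subcomplex $P'$ to the base point. For some $k\geq2$ there are a graph map $\phi:P_k\to G$ sending $P'_k$ to the base vertex, and a map $\iota:P\to N(P_k)$ sending each closed cube $e$ into $N(e_k)$, such that $f\simeq N\phi\circ\iota$ relative to $P'$.
\item[(ii)] If $U\subseteq P$ is nonempty and has $\ell^\infty$-diameter less than $1/2$, then $P_k(U)$ is contractible.
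\end{enumerate}
\label{lem:grid}
\end{lemma}

\begin{proof}
The space $P/P'$ is the realization of a finite pointed cubical set. Since $N_\infty G$ is Kan, $f$ is homotopic to the realization of a pointed cubical map, and this map lands in $N_kG$ for all large $k$. It assigns compatible graph maps to the grids $e_k$, and these glue to give $\phi$. We take $\iota$ to be the realization of the tautological cubical map $P\to N_k(P_k)$. This proves (i).

For (ii), let $z\in\Z^m$ be a nearest lattice point to some point of $U$. Then $\|z-u\|_\infty<1$ for all $u\in U$, so $z$ is a vertex of every cube used in $P_k(U)$. Moving one coordinate at a time toward $z$, in steps of $1/k$, contracts $P_k(U)$.
\end{proof}

\subsection{Periodic families}

From now on we fix a prime $p$, and we write $C$ for the group of $p$th roots of unity. We abbreviate ``nullhomotopic'' to \emph{null}. A pointed map into a connected space is null if and only if it is freely null.

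\begin{mydef}
A \emph{periodic pair} $(V,v)$ is a finite pointed complex $V$ whose reduced integral homology is a finite $p$-group, together with a pointed map $v:S^q\wedge V\to V$, where $q\geq1$. A pointed space $X$ is \emph{aperiodic} if, for every periodic pair and every pointed map $\beta:V\to X$, some $\beta v^t$ is null.
\end{mydef}

Suspensions of periodic pairs are periodic pairs. For $n\geq1$, the $v_n$-periodic homotopy groups of $X$ are defined as the colimits over $t$ of $[\Sigma^{j+tq}V,X]$, for a periodic pair in which $V$ has type $n$ and $v$ is a $v_n$-self map. Thus they vanish if $X$ is aperiodic.

\subsection{Orbits and homotopy orbits}

A connected CW complex $X$ is \emph{$BC$-null} if $\Map_*(BC,X)$ is weakly contractible.

\begin{thm}[Miller \cite{miller}]
A connected CW complex $X$ is $BC$-null if it is finite-dimensional, or if it is simply connected and $H_n(X;\F_p)=0$ for all large $n$.
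\label{thm:miller}
\end{thm}

For a $\Gamma$-space $M$, let $M_{h\Gamma}=M\times_\Gamma E\Gamma$ be the Borel construction. The following lemma is standard.

\begin{lemma}
Let $\Gamma$ be a finite power of $C$, let $M$ be a finite $\Gamma$-CW complex, and let $X$ be $BC$-null. A map $M/\Gamma\to X$ is null if its composite with $M_{h\Gamma}\to M/\Gamma$ is null.
\label{lem:orbits}
\end{lemma}

\begin{proof}
The inclusion of constant maps $X\to\Map(BC,X)$ is a weak equivalence. By the exponential law, the same holds with any subgroup of $\Gamma$ in place of $C$. Induction on the equivariant cells of $M$ shows that $\Map(M/\Gamma,X)\to\Map(M_{h\Gamma},X)$ is a weak equivalence.
\end{proof}

\section{Rounding}
\label{sec:round}

We show that a family of maps that varies slowly over a contractible graph can be rounded to a homotopy in a nerve. The rounding rule works only in two dimensions, so we also show that two dimensions suffice for periodic families.

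Let $R=[-3,3]^2$, let $P$ be a lattice complex, and put
\[Y=(R\times P)/(\partial R\times P)=S^2\wedge P_+.\]
The \emph{depth} of $y=(x,\alpha)\in Y$ is $\rho(y)=3-\|x\|_\infty$. For $y'=(x',\alpha')$, let
\begin{equation}
d_Y(y,y')=\begin{cases}\min\{\|x-x'\|_\infty,\ \rho(y)+\rho(y')\}&\mbox{if }\alpha=\alpha'\\ \rho(y)+\rho(y')&\mbox{if }\alpha\neq\alpha'.\end{cases}
\label{eq:wedge}
\end{equation}
This distance treats $Y$ as a wedge of 2-spheres, one for each point of $P$. Continuity always refers to the usual topology of $Y$, and not to $d_Y$. Note that $|\rho(y)-\rho(y')|\leq d_Y(y,y')$.

\subsection{Homotopies over a frame}

\begin{mydef}
Let $\Gamma$ be a finite group. A \emph{frame} is a finite contractible graph $\Lambda$ with an action of $\Gamma$ and a $\Gamma$-invariant proper coloring $c:\Lambda\to\Z/2$.
\end{mydef}

\begin{mydef}
Let $M$ be a finite $\Gamma$-CW complex. Two $\Gamma$-invariant maps $F_0,F_1:M\to Y$ are \emph{$\ep$-homotopic} if there are a frame $\Lambda$ and a continuous $\Gamma$-invariant map
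\[F:(M\times[0,1])\times\Lambda\to Y,\]
where $\Lambda$ stands for its discrete set of vertices, with the following properties. For $i=0,1$ and every $\ell\in\Lambda$, the map $F(-,\ell)$ restricts to $F_i$ on $M\times\{i\}$. For every $z\in M\times[0,1]$ and all adjacent $\ell,\ell'\in\Lambda$,
\[d_Y(F(z,\ell),F(z,\ell'))<\ep.\]
\end{mydef}

\begin{prop}
For every pointed map $f:Y\to NG$ there is an $\ep>0$ with the following property. For all $\Gamma$ and $M$, if $F_0,F_1:M\to Y$ are $\ep$-homotopic, then $fF_0$ and $fF_1$ induce homotopic maps $M_{h\Gamma}\to NG$.
\label{prop:round}
\end{prop}

\begin{proof}
After a homotopy, $f$ sends every $(x,\alpha)$ with $\|x\|_\infty\geq1$ to the base point. By Lemma \ref{lem:grid}(i), we may then assume that $f=N\phi\circ\iota$ on $R\times P$, where $k\geq2$ and
\[\phi:R_k\bx P_k\to G\]
sends $(x,\alpha)$ to the base vertex whenever $\|x\|_\infty\geq1$. Set $\ep=1/(2k)$.

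We first define two rounding rules, a variant of those in \cite[Lemma 2.2]{ix}. For $x\in\R^2$ and $e\in\Z/2$, round each of $k(x_1+x_2)$ and $k(x_1-x_2)$ to the nearest integer of parity $e$, rounding down in case of a tie. The results are $m_1+m_2$ and $m_1-m_2$ for unique integers $m_1$ and $m_2$. Put $[x]_e=(m_1/k,m_2/k)$. Then $\|[x]_e-x\|_\infty\leq1/k$, and
\begin{equation}
\|x-x'\|_\infty<\ep\quad\Longrightarrow\quad [x]_0\mbox{ and }[x']_1\mbox{ are adjacent in the grid }\tfrac1k\Z^2.
\label{eq:adjacent}
\end{equation}
Indeed, the rounded sums differ by an odd integer of absolute value less than 3, hence by $\pm1$, and likewise for the rounded differences.

Now let $F$ be an $\ep$-homotopy, and write $F(z,\ell)=(x(z,\ell),\alpha(z,\ell))$ when this is not the base point. Replacing $M$ by a $\Gamma$-homotopy equivalent complex, we may assume that it is a finite simplicial $\Gamma$-complex. Triangulate $L=M\times[0,1]$ equivariantly, with both ends as subcomplexes. Call $\ell\in\Lambda$ \emph{deep} for a closed simplex $\sigma$ of $L$ if $\rho(F(z,\ell))>1$ for all $z\in\sigma$. By uniform continuity, we can choose the triangulation so fine that $\rho(F(-,\ell))$ varies by less than $\ep$ on every $\sigma$, and so do $x(-,\ell)$ and $\alpha(-,\ell)$, in the $\ell^\infty$-norm, when $\ell$ is deep for $\sigma$.

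If $\ell$ is not deep for $\sigma$ and $\ell'\sim\ell$, then $\rho(F(z,\ell'))<1+2\ep$ for all $z\in\sigma$. Since $2-2\ep-1/k\geq1$, it follows that
\begin{equation}
\phi([x(z,\ell')]_e,-)\mbox{ is constant at the base vertex}
\label{eq:shallow}
\end{equation}
for all $z\in\sigma$ with $\rho(F(z,\ell'))>1$ and both values of $e$.

We next attach a contractible graph to each simplex. Let $\Lambda_\sigma$ be the subgraph of $\Lambda$ induced by the vertices that are deep for $\sigma$. If $\ell,\ell'\in\Lambda_\sigma$ are adjacent and $z\in\sigma$, then \eqref{eq:wedge} gives
\[\alpha(z,\ell)=\alpha(z,\ell')\quad\mbox{and}\quad\|x(z,\ell)-x(z,\ell')\|_\infty<\ep.\]
So for each component $J$ of $\Lambda_\sigma$, the graph $P(\sigma,J)=P_k(\alpha(\sigma,\ell))$ does not depend on $\ell\in J$. It is contractible by Lemma \ref{lem:grid}(ii). Let $B(\sigma)$ be the complete bipartite graph on the pairs $(z,e)$, where $z$ is a vertex of $\sigma$ and $e\in\Z/2$ determines the side. Then
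\[\mathcal C(\sigma)=\Lambda\bx B(\sigma)\bx\Bigl(\boxtimes_J\,P(\sigma,J)\Bigr)\]
is contractible. Define $\Phi_\sigma:\mathcal C(\sigma)\to G$ by
\[\Phi_\sigma\bigl(\ell,(z,e),(\alpha_J)_J\bigr)=\begin{cases}\phi\bigl([x(z,\ell)]_{c(\ell)+e},\,\alpha_J\bigr)&\mbox{if $\ell$ lies in the component }J\\ \mbox{the base vertex}&\mbox{if }\ell\notin\Lambda_\sigma.\end{cases}\]
This is a graph map. For an edge in the third factor, this is clear. For an edge in the first or second factor whose $\Lambda$-coordinates are deep, the parity $c(\ell)+e$ changes and \eqref{eq:adjacent} applies. Both ends of any other edge go to the base vertex, by \eqref{eq:shallow}.

If $\tau$ is a face of $\sigma$, then $\Lambda_\sigma\subseteq\Lambda_\tau$. Each component $J$ of $\Lambda_\sigma$ lies in a component $J'$ of $\Lambda_\tau$, and $P(\tau,J')\subseteq P(\sigma,J)$. Setting $\alpha_J=\alpha_{J'}$ defines a graph map $\mathcal C(\tau)\to\mathcal C(\sigma)$, which commutes with the maps to $G$ by \eqref{eq:shallow}. Since $F$ and $c$ are invariant, each $g\in\Gamma$ induces an isomorphism $\mathcal C(\sigma)\to\mathcal C(g\sigma)$ over $G$. Thus $\mathcal C$ is a diagram of contractible graphs over $G$, indexed by the category whose objects are the simplices of $L$ and whose morphisms $\tau\to\sigma$ are the elements $g\in\Gamma$ with $g\tau\subseteq\sigma$. The classifying space of this category is equivalent to $L_{h\Gamma}$. We obtain a homotopy class
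\[\Psi:L_{h\Gamma}\xleftarrow{\ \simeq\ }\hocolim N\mathcal C\longrightarrow NG.\]

It remains to show that $\Psi$ restricts to the map induced by $fF_i$ on each end of $L$. Let $\sigma$ be a simplex of $M\times\{i\}$. There $F$ does not depend on $\ell$, so $\Lambda_\sigma$ is empty or all of $\Lambda$. If it is empty, let $\mathcal D(\sigma)$ be a single vertex, mapped to the base vertex of $G$. Otherwise, let $R^\sigma\subseteq R$ be the smallest rectangle with integer corners that contains the closed $\ell^\infty$-neighborhood of $x(\sigma)$ of radius $1/k$, and let
\[\mathcal D(\sigma)=(R^\sigma)_k\bx P_k(\alpha(\sigma)),\]
mapped to $G$ by $\phi$. If $\tau\subseteq\sigma$ with $\Lambda_\tau=\Lambda$ and $\Lambda_\sigma$ empty, then one coordinate of $x$ has constant sign and absolute value greater than $2-2\ep$ on $\tau$. Hence $R^\tau$ misses $(-1,1)^2$, and $\phi$ sends $\mathcal D(\tau)$ to the base vertex. So $\mathcal D$ is again a diagram of contractible graphs over $G$.

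There are maps of diagrams over $NG$
\[N\mathcal C(\sigma)\longrightarrow N\mathcal D(\sigma)\longleftarrow\sigma.\]
They are constant if $\Lambda_\sigma$ is empty. Otherwise, the first is given by the argument of $\phi$ in the formula for $\Phi_\sigma$, and the second by $\iota F_i$. In both cases $\sigma$ maps to $NG$ by $fF_i$. All three diagrams consist of contractible spaces, so they define the same homotopy class $M_{h\Gamma}\to NG$. The first defines the restriction of $\Psi$, and the third defines the map induced by $fF_i$.
\end{proof}

\subsection{Reduction to two dimensions}

We use the following case of \cite[Theorem B.4]{bf}. If $F_\bullet\to E_\bullet\to B_\bullet$ is a degreewise fiber sequence of simplicial pointed spaces, with every $E_m$ and $B_m$ connected, then the homotopy colimits form a fiber sequence. In particular, $\hocolim\Omega B_\bullet\simeq\Omega\hocolim B_\bullet$ when every $B_m$ is connected. The next proof reflects the principle that periodic homotopy commutes with geometric realization; compare \cite{ehmm}.

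\begin{prop}
Let $(V,v)$ be a periodic pair, let $\beta:V\to Y$ be pointed, and fix a metric $\dist$ on a sphere $S^a$. For some $t$ with $tq\geq a$, the map $\beta v^t$ is homotopic to a map
\[\gamma:S^a\wedge V'\to Y,\qquad V'=S^{tq-a}\wedge V,\]
with the following property. For every $\ep>0$ there is a $\delta>0$ such that
\[\dist(x,x')<\delta\quad\Longrightarrow\quad d_Y(\gamma(x,w),\gamma(x',w))<\ep\quad\mbox{for all }w\in V'.\]
\label{prop:two}
\end{prop}

\begin{proof}
Write $P$ as the realization of a finite simplicial set, and let $Y_m$ be the wedge of copies of $R/\partial R$ indexed by its $m$-simplices. Then $Y$ is the realization, and the homotopy colimit, of $Y_\bullet$. Formula \eqref{eq:wedge} defines a metric on each $Y_m$ that induces its topology. For fixed $u\in\Delta^m$, the map $Y_m\to Y$ given by $y\mapsto[y,u]$ does not increase distances.

Let $\mathcal Z$ be the simplicial set whose $m$-simplices are the pointed maps $\xi:S^a\wedge\Delta^m_+\to Y_m$. It is the diagonal of the singular complex of $\Omega^aY_\bullet$, so $|\mathcal Z|\simeq\hocolim\Omega^aY_\bullet$. The canonical map $|\mathcal Z|\to\Omega^aY$ is adjoint to
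\[S^a\wedge|\mathcal Z|\to Y,\qquad(x,[\xi,u])\mapsto[\xi(x,u),u].\]
A map $V'\to|\mathcal Z|$ meets finitely many cells, and each $\xi$ is uniformly continuous. It therefore suffices to lift the adjoint of some $\beta v^t$ to $|\mathcal Z|$, up to homotopy.

Let $Y_m\langle i\rangle$ be the functorial $i$-connected cover of $Y_m$, and let $Z_i=\hocolim Y_\bullet\langle i\rangle$. Each $Y_m$ is simply connected, so $Z_1\simeq Y$. For $i\geq2$ we have a fiber sequence
\[Z_i\to Z_{i-1}\to\hocolim K(\pi_iY_\bullet,i).\]
Its base is equivalent to a simplicial abelian group, and hence to a product of Eilenberg--MacLane spaces. If $tq>\dim V$, then $v^t$ and its suspensions induce zero on reduced cohomology with any coefficients, for degree reasons. So any map from a suspension of $V$ to $Z_{i-1}$ lifts to $Z_i$ after precomposition with such an iterate. Repeating this, we find that $\beta v^t$ lifts to $Z_a$ for all large $t$. Since every $Y_m\langle a\rangle$ is $a$-connected, we have
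\[\Omega^aZ_a\simeq\hocolim\Omega^a(Y_\bullet\langle a\rangle).\]
Hence $\Omega^aZ_a\to\Omega^aY$ factors through $|\mathcal Z|$, as required.
\end{proof}

\section{Split maps}
\label{sec:split}

Fix a periodic pair $(V,v)$. We construct two kinds of maps to spheres that have a section, up to a power of $v$, after smashing with $V$. In smash products of maps, a space stands for its identity map, and we reorder factors without comment.

\begin{mydef}
A pointed map $\varphi:B\to S^n$ is \emph{split} if for some $t\geq0$ there is a map $\psi:S^n\wedge S^{tq}\wedge V\to B\wedge V$ with $(\varphi\wedge V)\psi\simeq S^n\wedge v^t$.
\end{mydef}

\begin{lemma}
We have the following.
\begin{enumerate}
\item[(i)] Homotopy equivalences are split, and so are suspensions of split maps.
\item[(ii)] If a composite $\varphi\varphi'$ is split, then so is $\varphi$.
\item[(iii)] If $\varphi:B\to S^n$ and $\mu:S^n\wedge T\to S^m$ are split, then so is $\mu(\varphi\wedge T)$.
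\item[(iv)] Smash products of split maps are split.
\end{enumerate}
\label{lem:split}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are immediate. For (iii), let $(\psi,t)$ and $(\psi',t')$ be as in the definition for $\varphi$ and $\mu$, respectively. Then
\[\bigl(\mu(\varphi\wedge T)\wedge V\bigr)(\psi\wedge T)\simeq\mu\wedge v^t=(S^m\wedge v^t)(\mu\wedge S^{tq}\wedge V).\]
Precomposing with $\psi'\wedge S^{tq}$ gives $S^m\wedge v^{t+t'}$. Part (iv) follows from (i) and (iii), since $\varphi\wedge\varphi'=(S^n\wedge\varphi')(\varphi\wedge B')$ for a map $\varphi'$ with source $B'$.
\end{proof}

By Spanier--Whitehead duality, there are a finite complex $D$, an integer $a\geq1$, and maps $\mathrm{ev}:V\wedge D\to S^a$ and $\mathrm{coev}:S^a\to D\wedge V$ such that $(\mathrm{ev}\wedge V)(V\wedge\mathrm{coev})$ is homotopic to the twist $V\wedge S^a\to S^a\wedge V$. After suspending $D$ often enough, these are maps and homotopies of spaces. We fix $D$ and $a$. For every $t$, the map
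\[\mu_t=\mathrm{ev}\circ(v^t\wedge D):S^{tq}\wedge V\wedge D\to S^a\]
is split, as we see by taking $\psi=S^{tq}\wedge V\wedge\mathrm{coev}$.

\subsection{Maps with polynomial Lipschitz constant}

Identify $S^n$ with $[-1,1]^n$ modulo its boundary, and give it the metric
\[\dist(x,x')=\min\{\|x-x'\|_\infty,\ 2-\|x\|_\infty-\|x'\|_\infty\}.\]
The collapse $\R^n\to S^n$ is 1-Lipschitz for the $\ell^\infty$-norm. The smash map $S^m\times S^n\to S^{m+n}$ is 1-Lipschitz for the maximum of the two metrics. The recursion in the next proof is modeled on \cite[Section 3]{ix}.

\begin{lemma}
There is a constant $\nu\geq0$ with the following property. For every $d\geq1$, there are a finite complex $T$ and a split map $\theta:S^d\wedge T\to S^a$ such that $\theta(-,\tau)$ is $(2d)^\nu$-Lipschitz for every $\tau\in T$.
\label{lem:poly}
\end{lemma}

\begin{proof}
Choose $t$ with $tq\geq2a$, and regard $\mu_t$ as a map $\mu:S^{2a}\wedge T'\to S^a$. We may assume that all of the maps $\mu(-,\tau)$ are $2^\nu$-Lipschitz for some $\nu\geq0$. To arrange this, represent $\mu$ by a map into the round sphere $\R^a\cup\{\infty\}$ that is constant near the base point, smooth it in the first variable by convolution and radial projection, and compose with the Lipschitz collapse onto $S^a$.

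Let $T_0=S^0$ and $T_{i+1}=T_i\wedge T_i\wedge T'$. Define $\theta_i:S^{2^ia}\wedge T_i\to S^a$ by
\[\theta_0=\mathrm{id},\qquad\theta_{i+1}=\mu\circ(\theta_i\wedge\theta_i\wedge T').\]
Each $\theta_i$ is split by Lemma \ref{lem:split}, and is $2^{i\nu}$-Lipschitz in its first variable. Take the least $i$ with $2^ia\geq d$, so that $2^i\leq2d$, and set $T=S^{2^ia-d}\wedge T_i$.
\end{proof}

\subsection{The Kahn--Priddy map}

Let $U_0\subseteq\R^C$ be the space of functions with sum zero, on which $C$ acts by translation. Let $U$ be a direct sum of copies of $U_0$, and embed $U\oplus U_0$ isometrically in $\R^{b-1}$ for some $b$. Write $|\cdot|$ for the Euclidean norm. For $\zeta\in C$, define
\[\pi_\zeta:(U\oplus U_0)\times\R^{b-1}\to\R^b,\qquad\pi_\zeta(x,u)=\eta^{-1}\bigl(|x|-1,\ u-\zeta^{-1}x\bigr).\]
The group $C$ acts freely on the unit sphere of $U\oplus U_0$. We can therefore choose $\eta\in(0,1)$ so small that for each $(x,u)$,
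\begin{equation}
\pi_\zeta(x,u)\in(-1,1)^b\mbox{ for at most one }\zeta\in C.
\label{eq:unique}
\end{equation}
Note also that
\begin{equation}
\pi_{\zeta'\zeta}(\zeta'x,u)=\pi_\zeta(x,u).
\label{eq:equiv}
\end{equation}
Let $S^U=U\cup\{\infty\}$, and let $B=(S^U/C)\wedge(\R^{b-1}\cup\{\infty\})$. Define
\[\lambda:B\to S^b\]
by sending the class of $(x,u)$ to $\pi_\zeta((x,0),u)$ if this lies in $(-1,1)^b$ for some $\zeta$, and to the base point otherwise.

Up to homotopy, $\lambda$ is the collapse $S^U/C\to\Sigma(S(U)/C)_+$ followed by the Pontryagin--Thom construction for the embedding $x\mapsto([x],x)$ of the unit sphere $S(U)$ in $(S(U)/C)\times\R^{b-1}$. The latter represents the transfer $\Sigma^\infty(S(U)/C)_+\to\mathbb S$. The former identifies $\Sigma^{-1}\Sigma^\infty S^U/C$ with the fiber of the augmentation $\Sigma^\infty(S(U)/C)_+\to\mathbb S$. So the stable class of $\lambda$ is, up to sign, the restriction to $S(U)/C$ of the reduced transfer $\Sigma^\infty BC\to\mathbb S$.

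\begin{thm}[Kahn--Priddy \cite{kp}]
After localization at $p$, the map $\Omega^\infty\Sigma^\infty BC\to\Omega^\infty_0\mathbb S$ induced by the reduced transfer has a homotopy section.
\label{thm:kp}
\end{thm}

This theorem is used to split the transfer periodically in \cite{cm}. We need a finite, unstable version.

\begin{lemma}
We can choose $U$ and $b$ so that $\lambda$ is split.
\label{lem:kp}
\end{lemma}

\begin{proof}
Choose $t$ with $tq\geq a+2$, and let $Z=S^{tq-a}\wedge V\wedge D$. This is a simply connected finite complex whose reduced homology is a finite $p$-group. By Theorem \ref{thm:kp}, the stable map $Z\to S^0$ defined by $\mu_t$ factors through the reduced transfer. As $Z$ is finite, it factors through $\Sigma^\infty S(U)/C$ when $U$ is large enough. Fix such a $U$. By the Freudenthal theorem, the map of spaces $S^{b-a}\wedge\mu_t$ factors through $\lambda$ up to homotopy when $b$ is large enough. Now apply Lemma \ref{lem:split}(i) and (ii).
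\end{proof}

\section{An equivariant nullhomotopy}
\label{sec:null}

In this section we prove Theorem \ref{thm:periodic}. Fix $U$, $b$ and $\eta$ as in Section \ref{sec:split}. For $h\geq1$, let $\Gamma=C^h$ and $d=bh+2$. Let $W$ be the one-point compactification of
\[(U\times\R^{b-1})^h\times\CC,\]
where the $i$th factor of $\Gamma$ acts on the $i$th copy of $U$. Then $W/\Gamma=B^{\wedge h}\wedge(\CC\cup\{\infty\})$. Let
\[\omega_0:W/\Gamma\to S^d\]
be the smash product of $\lambda^{\wedge h}$ with the collapse $\CC\cup\{\infty\}\to S^2$. It is split by Lemmas \ref{lem:split} and \ref{lem:kp}. We show that it can be contracted over a frame with exponentially small steps.

\begin{prop}
There are a frame $\Lambda$ and a continuous $\Gamma$-invariant map $\omega:W\times[0,1]\times\Lambda\to S^d$, pointed in its first variable, such that
\begin{enumerate}
\item[(i)] $\omega(-,0,\ell)$ induces $\omega_0$ for every $\ell$,
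\item[(ii)] $\omega(-,1,\ell)$ is constant for every $\ell$, and
\item[(iii)] for all $w$ and $s$, and all adjacent $\ell$ and $\ell'$,
\[\dist\bigl(\omega(w,s,\ell),\omega(w,s,\ell')\bigr)\leq\frac{4\sqrt p}{\eta}\,\kappa_h,\qquad\mbox{where }\kappa_h=\frac{4h+2}{\sqrt{p^h-1}}.\]
\end{enumerate}
\label{prop:null}
\end{prop}

\begin{proof}
Let $\Lambda$ be the Cartesian product of $p^h-1$ complete bipartite graphs, one for each nontrivial character $\chi:\Gamma\to C$, each with sides $C\times\{0\}$ and $C\times\{1\}$. Write a vertex as $\ell=(\zeta_\chi,e_\chi)_\chi$. Let $g\in\Gamma$ act by multiplying each $\zeta_\chi$ by $\chi(g)^{-1}$, and let $c(\ell)=\sum_\chi e_\chi\bmod 2$. Then $\Lambda$ is a frame.

Given $w=((x_i,u_i)_{i=1}^h,z)\in W\setminus\{\infty\}$, $s\in[0,1]$ and $\ell\in\Lambda$, define $y:\Gamma\to\CC$ by
\[y(j)=z+s\,\kappa_h\sum_{\chi\neq1}\zeta_\chi\,\chi(j).\]
We think of $\Gamma$ as the set of leaves of a $p$-ary tree of height $h$, and we compare the maxima of $|y|$ on sibling subtrees. For $0\leq i\leq h$, let $m(j_1,\ldots,j_i)$ be the maximum of $|y|$ over the elements of $\Gamma$ that begin with $j_1,\ldots,j_i$. For $i<h$, let
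\[\Delta(j_1,\ldots,j_i)\in U_0\]
be the function $\zeta\mapsto m(j_1,\ldots,j_i,\zeta)$ minus its mean. For $j\in\Gamma$, define
\[\Pi_j=\Bigl(\bigl(\pi_{j_i}\bigl((x_i,\Delta(j_1,\ldots,j_{i-1})),\,u_i\bigr)\bigr)_{i=1}^h,\ y(j)\Bigr)\in(\R^b)^h\times\CC=\R^d.\]
At most one $\Pi_j$ lies in $(-1,1)^d$, as we see by applying \eqref{eq:unique} at the first index where two leaves differ. Let $\omega(w,s,\ell)$ be this $\Pi_j$ if it exists, and the base point otherwise.

Each $\Pi_j$ is continuous in $(w,s)$, and lies in $(-1,1)^d$ only for $w$ in a bounded set. So $\omega$ is continuous, and it extends continuously to $w=\infty$. Replacing $(w,\ell)$ by $(gw,g\ell)$ replaces $y$ by $j\mapsto y(g^{-1}j)$. The new $\Delta(g_1j_1,\ldots,g_{i-1}j_{i-1})$ is then $g_i$ applied to the old $\Delta(j_1,\ldots,j_{i-1})$. By \eqref{eq:equiv}, the new $\Pi_{gj}$ equals the old $\Pi_j$. Hence $\omega$ is invariant.

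If $s=0$, then $y$ is constant with value $z$ and every $\Delta$ vanishes. This proves (i).

For (ii), suppose that $\Pi_j\in(-1,1)^d$. The first coordinate of $\pi_{j_i}$ shows that $|\Delta(j_1,\ldots,j_{i-1})|<1+\eta<2$. So the numbers $m(j_1,\ldots,j_{i-1},\zeta)$ differ from each other by less than 4, and
\[m(j_1,\ldots,j_{i-1})<m(j_1,\ldots,j_i)+4.\]
Summing over $i$ gives $\max|y|<|y(j)|+4h<4h+2$. But if $s=1$, then orthogonality of characters gives
\[\max|y|^2\geq\frac1{p^h}\sum_{j\in\Gamma}|y(j)|^2=|z|^2+\kappa_h^2(p^h-1)\geq(4h+2)^2.\]
This contradiction proves (ii).

For (iii), replacing $\ell$ by an adjacent vertex changes each $y(j)$, and hence each maximum $m$, by at most $2\kappa_h$. It changes each $\Delta$ by at most $2\sqrt p\,\kappa_h$ in the Euclidean norm, and so each $\Pi_j$ by at most $2\sqrt p\,\kappa_h/\eta$ in the $\ell^\infty$-norm. If the two values of $\omega$ come from the same leaf $j$, then they are within this distance of each other. Otherwise, each is within this distance of the base point.
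\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Replace $V$ by $S^{2q}\wedge V$, $v$ by its suspension, and $\beta$ by $\beta v^2$. Then $V\simeq S^2\wedge P$ for a pointed lattice complex $P$. The projection $Y=S^2\wedge P_+\to S^2\wedge P$ has a homotopy section, so $\beta\simeq f\beta'$ for pointed maps $\beta':V\to Y$ and $f:Y\to NG$.

Let $\ep$ be given by Proposition \ref{prop:round} for $f$. Let $a$, $\nu$, $U$, $b$ and $\eta$ be given by Section \ref{sec:split} for $(V,v)$. Proposition \ref{prop:two} provides a map $\gamma:S^a\wedge V'\to Y$ homotopic to $\beta'v^t$, and a number $\delta>0$ corresponding to $\ep$. None of these choices depends on $h$. Since $\kappa_h$ decays exponentially, we can choose $h$ so that
\[(2d)^\nu\cdot\frac{4\sqrt p}{\eta}\,\kappa_h<\delta,\qquad d=bh+2.\]

Take $\theta:S^d\wedge T\to S^a$ from Lemma \ref{lem:poly} and $\omega$ from Proposition \ref{prop:null}. Let $M=W\wedge T\wedge V'$, with $\Gamma$ acting on the first factor. The map
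\[\bigl((w,\tau,w'),s,\ell\bigr)\mapsto\gamma\bigl(\theta(\omega(w,s,\ell),\tau),\,w'\bigr)\]
is an $\ep$-homotopy of maps $M\to Y$. It ends at the constant map. It begins at the map that induces
\[\gamma(\varphi\wedge V'):M/\Gamma\to Y,\qquad\mbox{where }\varphi=\theta(\omega_0\wedge T).\]
By Proposition \ref{prop:round}, the map $f\gamma(\varphi\wedge V')$ becomes null on $M_{h\Gamma}$. By Lemma \ref{lem:orbits}, the map
\[rf\gamma(\varphi\wedge V'):M/\Gamma\to X\]
is itself null.

Finally, $\varphi$ is split by Lemma \ref{lem:split}, and $V'=S^{tq-a}\wedge V$. So $S^{tq}\wedge v^{t'}$ factors through $\varphi\wedge V'$, up to homotopy, for some $t'$. Therefore
\[r\beta v^{t+t'}\simeq rf\gamma\,(S^{tq}\wedge v^{t'})\]
is null, and so are all later members of the family.
\end{proof}

\section{Aperiodic spaces}
\label{sec:main}

To deduce Theorems \ref{thm:main1} and \ref{thm:main2}, we must show that a simply connected space with bounded, nonzero mod $p$ homology carries a periodic family. For finite complexes, this is closely related to the Whitehead theorem of Barthel, Heuts and Meier \cite{bhm}. We give a proof with no finiteness hypothesis, using the same circle of ideas.

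Let $K(n)$ and $E=E_n$ denote Morava $K$-theory and $E$-theory at $p$, for $n\geq1$. A mod $p$ homology equivalence is a $K(n)$-equivalence, and so is a fibration with $K(n)$-acyclic fiber. A $K(n)$-equivalence induces an isomorphism on $E^*$. We quote two further results.

\begin{thm}[Bousfield {\cite[Section 4]{bousfield}}; see also \cite{bhm}]
For each $n\geq1$ there is an $m$ with the following property. If $F$ is an $m$-connected $p$-local space with $\pi_*(F)\otimes\Q=0$, and the $v_i$-periodic homotopy groups of $F$ vanish for $1\leq i\leq n$, then $F$ is $K(n)$-acyclic.
\label{thm:bousfield}
\end{thm}

\begin{thm}[Ravenel--Wilson \cite{rw}; see also {\cite[Sections 2 and 3]{hl}}]
Let $n\geq1$.
\begin{enumerate}
\item[(i)] For an abelian group $\pi$, the space $K(\pi,j)$ is $K(n)$-acyclic if $j\geq n+2$, or if $j=n+1$ and $\pi$ is torsion.
\item[(ii)] The ring $E^0K(\Z,n+1)$ is a power series ring in one variable over $E^0$. The Hopf algebra $E^0K(\Z/p^j,n)$ is free of rank $p^j$ over $E^0$.
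\end{enumerate}
\label{thm:rw}
\end{thm}

The ring $E^0$ is a domain of characteristic zero, and commutative Hopf algebras over fields of characteristic zero are reduced. So for $j\geq1$, the augmentation ideal of each ring in (ii) contains an element that is not nilpotent.

\begin{prop}
Let $X$ be a simply connected aperiodic CW complex with $H_i(X;\F_p)=0$ for all large $i$. Then $H_i(X;\F_p)=0$ for all $i\geq1$.
\label{prop:aperiodic}
\end{prop}

\begin{proof}
Suppose that $H_i(X;\F_p)=0$ for $i>i_0$, where $i_0\geq2$. Add to the $i_0$-skeleton $X^{i_0}$ a set of $(i_0+1)$-cells whose classes form a basis of $H_{i_0+1}(X,X^{i_0};\F_p)$. The result is a connected finite-dimensional subcomplex whose inclusion is a mod $p$ homology equivalence. Hence for every $n$,
\begin{equation}
\mbox{the augmentation ideal of $E_n^0(X)$ is nilpotent.}
\label{eq:nil}
\end{equation}
Replace $X$ by its $p$-completion. This preserves the mod $p$ homology, property \eqref{eq:nil}, and the vanishing of the $v_i$-periodic homotopy groups for $i\geq1$.

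We claim that the Postnikov map $X\to\tau_{\leq n+1}X$ is a $K(n)$-equivalence for every $n\geq1$. Take $m\geq n+1$ as in Theorem \ref{thm:bousfield}, and let $F$ be the fiber of the rationalization of the cover $X\langle m+1\rangle$. Then $F$ is $m$-connected, $p$-local and rationally trivial, and its periodic homotopy groups are those of $X$. So $F$ is $K(n)$-acyclic. Simply connected rational spaces are also $K(n)$-acyclic, and hence so is $X\langle m+1\rangle$. Thus $X\to\tau_{\leq m+1}X$ is a $K(n)$-equivalence, and the claim follows from Theorem \ref{thm:rw}(i).

Suppose now that $X$ is not contractible, and let $\pi=\pi_l(X)$ be its first nonzero homotopy group, so that $l\geq2$. Since $X$ is $p$-complete, $\pi$ is not $p$-divisible. Let $\pi'$ be its torsion subgroup. We contradict \eqref{eq:nil} in each of two cases.

First suppose that $\pi/\pi'$ is not $p$-divisible. Its $p$-adic completion is the completion of a nonzero free abelian group, so there are homomorphisms $\Z\to\pi\to\Z_p$ whose composite is the inclusion. Let $n=l-1$. By the claim, $E^0(X)\cong E^0K(\pi,l)$. Since $K(\Z,l)\to K(\Z_p,l)$ is a mod $p$ homology equivalence, the augmented ring $E^0K(\Z,n+1)$ is a retract of $E^0(X)$. This contradicts \eqref{eq:nil}.

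Next suppose that $\pi/\pi'$ is $p$-divisible. Then $\pi'$ is not, so it has a direct summand $\Z/p^j$ with $j\geq1$. This is a bounded pure subgroup of $\pi$, and hence a direct summand of $\pi$. Let $n=l$. Let $A$ be the quotient of $\pi_{n+1}(X)$ by its torsion subgroup, and let $X'$ be the two-stage Postnikov system obtained from $\tau_{\leq n+1}X$ by pushing its $k$-invariant forward to $H^{n+2}(K(\pi,n);A)$. By the claim and Theorem \ref{thm:rw}(i), the map $X\to X'$ is a $K(n)$-equivalence. The integral homology of $K(\Z/p^j,n)$ is zero in degree $n+1$ and finite in degree $n+2$. Since $A$ is torsion-free, we get
\[H^{n+2}(K(\Z/p^j,n);A)=0.\]
So $K(\Z/p^j,n)\to K(\pi,n)$ lifts to $X'$, and $K(\Z/p^j,n)$ is a homotopy retract of $X'$. This again contradicts \eqref{eq:nil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Choose pointed maps $i:X\to NG$ and $r:NG\to X$ such that $ri$ is a homotopy equivalence, and let $p$ be any prime. By Theorem \ref{thm:miller}, $X$ is $BC$-null. Given a periodic pair $(V,v)$ and a map $\beta:V\to X$, Theorem \ref{thm:periodic} shows that some $ri\beta v^t$ is null. Hence $X$ is aperiodic, and so is its universal cover $\widetilde X$. By Proposition \ref{prop:aperiodic}, $\widetilde X$ is $\F_p$-acyclic. This holds for all $p$, so the reduced integral homology groups of $\widetilde X$ are rational vector spaces. Since $\widetilde X$ is simply connected, so are its homotopy groups.
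\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main1}]
Every aspherical complex is equivalent to a nerve by \cite{wille}. Conversely, suppose that $X\simeq NG$, and apply Theorem \ref{thm:main1}. A rational vector space that is finitely generated or free as an abelian group is zero. This settles the finitely generated case, which by Serre's theorem includes all simply connected finite complexes. If $\dim X\leq2$, then $\pi_2(X)\cong H_2(\widetilde X;\Z)$ is free abelian. So it vanishes, and $\widetilde X$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
By Theorem \ref{thm:ck}, $NG$ is simply connected. Suppose that $\hc_n(G;\F_p)=0$ for all large $n$. Then $NG$ is $BC$-null by Theorem \ref{thm:miller}. Taking $r$ to be the identity in Theorem \ref{thm:periodic}, we find that $NG$ is aperiodic. Proposition \ref{prop:aperiodic} now gives $\hc_n(G;\F_p)=0$ for all $n\geq1$.
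\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main2}]
The homology groups of a finite graph are finitely generated. In (i), the Hurewicz theorem therefore gives a prime $p$ and an $n\geq1$ with $\hc_n(G;\F_p)\neq0$. The first assertion follows from Theorem \ref{thm:main2} and the universal coefficient theorem.

By \cite[Proposition 5.12]{bklw}, $A_1(S_tG)$ is the fundamental group of the complex obtained by filling the 3- and 4-cycles of $S_tG$. For $t\geq2$, this complex is the topological suspension of $G$ with some extra 2-cells, so $A_1(S_tG)$ is trivial. Since $A_n(G_n)$ is nontrivial \cite{lutz}, the first assertion applies to $G_n$ for $n\geq2$. If (ii) failed, then $S_tG$ would have nonzero reduced homology lying in finitely many degrees, contradicting (i).
\end{proof}

\section{Final remarks}
\label{sec:final}

Corollary \ref{cor:main1} does not cover every finite complex with infinite fundamental group. The case left open is that of a finite complex whose higher homotopy groups are rational vector spaces, not all zero. We do not know whether such a complex can be a nerve. More generally, we have not proved a converse to Theorem \ref{thm:main1}.

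\begin{q}
Let $X$ be a connected finite-dimensional complex whose higher homotopy groups are rational vector spaces. Is $X$ a homotopy retract of the nerve of a graph?
\end{q}

The step from the Borel construction to the orbit space uses all of $B\Gamma$, so our argument does not locate the homology that it produces. This is unknown to us even for the suspended pentagon $G_2$, which has 17 vertices.

\begin{q}
What is the least $j>2$ with $\hc_j(G_2)\neq0$? Is $\hc_j(G_2)$ finite for all $j>2$?
\end{q}

Finally, Theorem \ref{thm:periodic} says that maps from nerves to finite-dimensional complexes vanish on all periodic families. Such maps need not be null, since the torus is a nerve and has a map of degree one to $S^2$. For simply connected graphs, there may be an analog of the Sullivan conjecture.

\begin{q}
Suppose that $G$ is connected and $A_1(G)$ is trivial. Is every map from $NG$ to the $p$-completion of a simply connected finite complex nullhomotopic?
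\end{q}

\begin{thebibliography}{99}

\bibitem{bbll} E.~Babson, H.~Barcelo, M.~de Longueville, and R.~Laubenbacher. Homotopy theory of graphs. \emph{J. Algebraic Combin.} 24, 2006.

\bibitem{bcw} H.~Barcelo, V.~Capraro, and J.~A. White. Discrete homology theory for metric spaces. \emph{Bull. Lond. Math. Soc.} 46, 2014.

\bibitem{bklw} H.~Barcelo, X.~Kramer, R.~Laubenbacher, and C.~Weaver. Foundations of a connectivity theory for simplicial complexes. \emph{Adv. in Appl. Math.} 26, 2001.

\bibitem{bhm} T.~Barthel, G.~Heuts, and L.~Meier. A Whitehead theorem for periodic homotopy groups. \emph{Israel J. Math.} 241, 2021.

\bibitem{bousfield} A.~K. Bousfield. On the telescopic homotopy theory of spaces. \emph{Trans. Amer. Math. Soc.} 353, 2001.

\bibitem{bf} A.~K. Bousfield and E.~M. Friedlander. Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets. In \emph{Geometric Applications of Homotopy Theory II}, Lecture Notes in Math. 658. Springer, 1978.

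\bibitem{ck} D.~Carranza and K.~Kapulkin. Cubical setting for discrete homotopy theory, revisited. \emph{Compos. Math.} 160, 2024. arXiv:2202.03516.

\bibitem{ckn} D.~Carranza and K.~Kapulkin. Discrete homotopy hypothesis for $n$-types. arXiv:2602.19293.

\bibitem{cm} D.~Clausen and A.~Mathew. A short proof of telescopic Tate vanishing. \emph{Proc. Amer. Math. Soc.} 145, 2017.

\bibitem{ekk} S.~Ebel, K.~Kapulkin, and N.~Kershaw. Discrete homology computations by reduction to zero differentials. arXiv:2608.04262.

\bibitem{ehmm} R.~Eldred, G.~Heuts, A.~Mathew, and L.~Meier. Monadicity of the Bousfield--Kuhn functor. \emph{Proc. Amer. Math. Soc.} 147, 2019.

\bibitem{eixyz} B.~Eldridge, S.~O. Ivanov, X.~Xu, S.-T. Yau, and M.~Zhang. The discrete homotopy hypothesis for directed graphs. arXiv:2605.04959.

\bibitem{hl} M.~Hopkins and J.~Lurie. Ambidexterity in $K(n)$-local stable homotopy theory. Preprint, 2013.

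\bibitem{ix} S.~O. Ivanov and X.~Xu. The discrete homotopy hypothesis fails for undirected graphs. arXiv:2612.44664.

\bibitem{kp} D.~S. Kahn and S.~B. Priddy. The transfer and stable homotopy theory. \emph{Math. Proc. Cambridge Philos. Soc.} 83, 1978.

\bibitem{ly} Y.~Liu and S.~Yamagata. Asphericity and discrete asphericity of real hyperplane arrangements. arXiv:2612.36548.

\bibitem{lutz} B.~Lutz. Higher discrete homotopy groups of graphs. \emph{Algebr. Comb.} 4, 2021. arXiv:2003.02390.

\bibitem{miller} H.~Miller. The Sullivan conjecture on maps from classifying spaces. \emph{Ann. of Math.} 120, 1984. Correction, 121, 1985.

\bibitem{rw} D.~C. Ravenel and W.~S. Wilson. The Morava $K$-theories of Eilenberg--MacLane spaces and the Conner--Floyd conjecture. \emph{Amer. J. Math.} 102, 1980.

\bibitem{wille} G.~Wille. Eilenberg--MacLane spaces in A-homotopy theory. arXiv:2610.03497.

\end{thebibliography}

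\end{document}
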